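\documentclass[reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\nome}{\mathsf{q}}
\newcommand{\hpath}{\mathcal{H}}
\newcommand{\vpath}{\mathcal{V}}

\begin{document}

\title{$(x+1)$-Positivity of Upper-Right Corners\\ in Long Quarter-Planar Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Albert and Bousquet-M\'elou conjectured that the polynomial counting
quarter-planar loops of a given length by upper-right corners is
$(x+1)$-positive. Kuszmaul evaluated this polynomial at $-1$ and proved the
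analogous statement for a signed corner count. We prove the original conjecture
for all sufficiently large lengths: every coefficient in powers of $x+1$, up to
the degree, is strictly positive. We also show that positivity can fail when the
vertical projection of the loop is fixed. This disproves a stronger conjecture
of Albert and Bousquet-M\'elou and two conjectures of Kuszmaul.
\end{abstract}

\section{Introduction}

A \emph{quarter-planar loop} is a walk with steps
$\rightarrow,\leftarrow,\uparrow,\downarrow$ which starts and ends at the origin
and never has a negative coordinate. Its \emph{peak-count} is its number of
corners $\uparrow\leftarrow$ and $\rightarrow\downarrow$. Albert and
Bousquet-M\'elou \cite{AB} used this statistic to enumerate the permutations
sortable by two stacks in parallel. Throughout, we put $y=x+1$ and write
\[
Q_n(y)=\sum x^{\text{peak-count}}=\sum_k Q_{n,k}\,y^k ,
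\]
where the first sum is over quarter-planar loops of length $2n$. For $n\ge1$
this polynomial has degree $n-1$. For instance, $Q_2=6+2y$ and
$Q_3=22+20y+2y^2$. A polynomial is \emph{$(x+1)$-positive} if its coefficients
in $y$ are non-negative.

\begin{conj}[Albert and Bousquet-M\'elou, Conjecture 10 of \cite{AB}]\label{conjAB}
Every $Q_n$ is $(x+1)$-positive.
\end{conj}

The corresponding statement for loops in the plane or in the upper half plane is
proved in \cite{AB}. For the quarter plane, the closest earlier work is that of
Kuszmaul \cite{K} on the \emph{signed peak-count}, in which a corner
$\rightarrow\downarrow$ contributes $-1$ instead of $1$. When $\hpath$ and
$\vpath$ are horizontal and vertical loops of lengths $2i$ and $2j$, his main
theorem says that exactly
\begin{equation}\label{eqK}
\binom{i+j}{j-k}\binom{i+j}{j+k}
\end{equation}
of their shuffles have signed peak-count $k$. The two statistics have the same
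parity, so this determines $Q_{n,0}$ and shows that it is positive. Kuszmaul
also proved $(x+1)$-positivity for the absolute value of signed peak-count. Our
main result treats peak-count itself, and reaches every coefficient.

\begin{thm}\label{thmmain}
There is an $n_0$ such that $Q_{n,k}>0$ whenever $n\ge n_0$ and $0\le k\le n-1$.
\end{thm}

We do not compute $n_0$. Thus Conjecture \ref{conjAB} remains open for finitely
many lengths.

Both \cite{AB} and \cite{K} propose a stronger statement, Conjecture (P2) of
\cite{AB}: positivity should hold even among the loops of a given length with a
fixed vertical projection. This turns out to be false.

\begin{thm}\label{thmcounter}
The quarter-planar loops of length $30$ with vertical projection
$\uparrow^{13}\downarrow^{13}$ are counted according to peak-count by
\[
210-182(x+1)+13741(x+1)^2 .
\]
\end{thm}

Later work on these loops includes a numerical study by Elvey Price and Guttmann
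\cite{EG}. Elvey Price \cite{EP} proved some consequences of the conjectures of
\cite{AB} for sorting, while leaving the conjectures themselves open. The growth
rate $\mu$ in our proof is the one predicted in Conjecture 11 of \cite{AB}, and
an arccosine formula for the exponent $\nu_0$ when $x\ge0$ was predicted by
Raschel (see \cite{EG}). Asymptotics at a fixed real $x$ do not determine the
signs of the $Q_{n,k}$. We need estimates for complex $x$ that are uniform near
$-1$, near $\infty$, and across a phase transition at $-1/2$.

The general tools are not ours. Solving a quarter-plane equation on an elliptic
curve is the method of \cite{FIM}, and Budd \cite{Bu} used elliptic Fourier
expansions for walks in cones. We extract coefficients by singularity analysis
\cite{FS} and by a local limit argument in the style of Bender \cite{Be}.

Section \ref{secenum} gives an exact formula for the generating function of the
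$Q_n$. Section \ref{secest} uses it to estimate $Q_n(y)$ for complex $y$, and
Section \ref{secpos} deduces Theorem \ref{thmmain}. Section \ref{secconj}
contains the counterexamples and some open questions.

\section{Enumerating Peak-Count of Loops}\label{secenum}

The goal of this section is a formula whose analytic continuation is easy to
control. We put $b=x-1=y-2$ and work with
\[
F(u,y)=u^2\Big(b+\sum_{n\ge0}Q_n(y)u^n\Big).
\]
Standard facts on elliptic functions can be found in \cite[Chapters 19 and
22]{DLMF}. We write $K,K',E$ for the complete elliptic integrals of modulus
$\varkappa$, and $\nome(\varkappa^2)=e^{-\pi K'/K}$ for the nome. The function
$\nome(t)=t/16+\cdots$ is holomorphic off $[1,\infty)$.

\begin{defn}
Let $\Omega=\mathbb C\setminus((-\infty,-1]\cup[1,\infty))$. For $m,r\in\Omega$,
let $G(m,r)$ be the arithmetic-geometric mean of $\sqrt{1-m^2}$ and
$\sqrt{1-r^2}$. For $a_1,a_2,a_3$ with positive pairwise sums, let
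\[
I(a_1,a_2,a_3)=\int_0^\infty\prod_{i=1}^3
\Big(\xi+\prod_{j\ne i}(a_i+a_j)\Big)^{-1/2}d\xi .
\]
\end{defn}

All square roots defining $G$ lie in the right half-plane. Thus $G$ is
holomorphic on $\Omega^2$, and $|G|^2\le\max(|1-m^2|,|1-r^2|)$. The function $I$
is symmetric and homogeneous of degree $-1$, and it is holomorphic where the
pairwise sums have small arguments.

\begin{lem}\label{lemB}
There is a holomorphic function $B$ on $\Omega^2$ with $|B|<1$ and
$B(m,r)=B(r,m)=-B(-m,-r)$, such that $B(m,r)=e^{-G(m,r)I(1,m,r)}$ for real $m,r$
with $m+r>0$.
\end{lem}

\begin{proof}
Let $m=\sin\phi$ and $r=\sin\psi$ with $0<\phi,\psi<\pi/2$, and put $c=\cos\phi$
and $c'=\cos\psi$. The duplication theorem \cite[\S19.26]{DLMF} gives
\[
I(1,m,r)=\int_1^\infty\frac{dt}{\sqrt{(t^2-c^2)(t^2-c'^2)}} .
\]
Landen's substitution $2t'=\sqrt{(t+c)(t+c')}+\sqrt{(t-c)(t-c')}$ replaces $c,c'$
by their arithmetic and geometric means, and replaces the lower limit by
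$\cos\frac{\phi-\psi}2$. After rescaling, we see that $GI$ is unchanged when
$(m,r)$ is replaced by
$\big(\sin\frac{\phi+\psi}2,\ \sin\frac{\phi+\psi}2/\cos\frac{\phi-\psi}2\big)$.
This pair equals
\[
\Big(\sin\frac{\arcsin m+\arcsin r}2,\
\tanh\frac{\operatorname{artanh}m+\operatorname{artanh}r}2\Big).
\]
Both entries are strict means, so the iterates $(m_j,r_j)$ converge to a point
of the diagonal. On the diagonal, direct integration gives
$e^{-GI}=\tan(\frac12\arcsin m)$.

Now $\arcsin$ and $\operatorname{artanh}$ both map $\Omega$ conformally onto
strips, which are convex. Hence the iteration maps $\Omega^2$ into itself. The
functions $\tan(\frac12\arcsin m_j)$ are therefore holomorphic on $\Omega^2$,
odd, and of modulus less than $1$. By Vitali's theorem and the maximum
principle, they converge to a function $B$ with the same properties. The
symmetry and the formula extend from $(0,1)^2$ by analyticity.
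\end{proof}

\begin{defn}
Let $a_1,a_2$ be the roots of $a^2-(1+2bu)a+2yu$, with $a_1=1$ at $u=0$, and let
$a_3=-2bu$. Put
\[
m=a_2/a_1,\qquad r=a_3/a_1,\qquad A=B(m,-r),\qquad p=B(m,r)A .
\]
\end{defn}

With $D=1+b+2b^2u$ and $\Sigma=1-8u-4b^2u^2$, we have
\begin{equation}\label{eqa}
\begin{gathered}
(a_1+a_3)(a_2+a_3)=4u,\qquad (a_1-a_3)(a_2-a_3)=4uD,\\
a_1^2+a_2^2-2a_3^2=\Sigma .
\end{gathered}
\end{equation}
When the $a_i$ are real and $a_1>a_2>|a_3|$, we also put
\begin{equation}\label{eqperiods}
\begin{gathered}
\varkappa^2=\frac{a_2^2-a_3^2}{a_1^2-a_3^2},\qquad
\omega=\frac{4K}{\sqrt{a_1^2-a_3^2}}=\frac{2\pi}{a_1G},\\
\alpha=I(a_1,a_2,-a_3),\qquad \beta=\alpha+I(a_1,a_2,a_3).
\end{gathered}
\end{equation}
A translation of the variable gives
\begin{equation}\label{eqI}
I(a_1,a_2,\pm a_3)=\int_{(a_1\pm a_3)(a_2\pm a_3)}^\infty
\frac{d\xi}{\sqrt{\xi(\xi+a_1^2-a_3^2)(\xi+a_2^2-a_3^2)}} .
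\end{equation}
The substitution $\xi\mapsto(a_1^2-a_3^2)(a_2^2-a_3^2)/\xi$ shows that these two
integrals add up to the integral over $(0,\infty)$. Thus
$\beta=2K'/\sqrt{a_1^2-a_3^2}$, and
\begin{equation}\label{eqAp}
A=e^{-2\pi\alpha/\omega},\qquad p=e^{-2\pi\beta/\omega}=\nome(\varkappa^2).
\end{equation}

\begin{prop}\label{propexact}
For every $y$ and all sufficiently small $u$,
\begin{equation}\label{eqexact}
F(u,y)=\big(a_1G(m,r)\big)^3\sum_{j\ge1}\frac{j^2p^j}{1-p^{2j}}\cdot\frac{1-A^j}{1+A^j}.
\end{equation}
\end{prop}

\begin{proof}
By analyticity we may take $b>0$ and $u=t^2$ with $t>0$ small. Then
$a_1>a_2>|a_3|$ and $D>1$. Let $\mathcal Q(X,Z)$ count quarter-planar walks by
length (variable $t$), peak-count and endpoint. Equation (1) of \cite{AB} reads
\begin{equation}\label{eqkernel}
\big(XZ-t(X+Z)(1+XZ)-bu(X^2+Z^2)\big)\mathcal Q(X,Z)=XZ-U(X)-U(Z),
\end{equation}
where $U(X)=tX(1+btX)\mathcal Q(X,0)$. Put $\hat b=1+2bu$ and
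\[
h(v)=\frac{4u}{a_1^2-a_3^2}\sn^2\Big(\frac v2\sqrt{a_1^2-a_3^2}\Big),\qquad
X(v)=\frac{\hat bh-ih'}{2t(1+h)},\qquad Z(v)=X(-v).
\]
The function $h$ is even, has periods $\omega$ and $2i\beta$, and has a double
pole at $i\beta$. By \eqref{eqa}, $h'^2=4uh(1+h)(1+Dh)-\hat b^2h^2$. Hence
\[
t(X+Z)=\frac{\hat bh}{1+h},\qquad XZ=\frac{h(1+Dh)}{1+h}.
\]
As $D=1+b\hat b$, it follows that the first factor in \eqref{eqkernel} vanishes
and that $XZ+bt(X+Z)=Dh$.

Along $[0,i\beta)$ the function $h$ decreases from $0$ to $-\infty$.
Substituting $h=-4u/\xi$ in the differential equation and using \eqref{eqI}
gives $h(i\alpha)=-1/D$. Modulo periods, $X$ has two simple poles: $i\beta$, and
one of the two points where $h=-1$. Since $D>1$, no pole lies in the strip
$0\le\im v\le\alpha$. The zeros of $X$ are $0$ and $i\alpha$, so
$X(i\alpha-v)=X(v)$. On the real line $X=O(t)$. By this symmetry and the maximum
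principle, the same bound holds throughout the strip.

Consequently $f(v)=U(X(v))+btX(v)$ is holomorphic on the strip, with
\[
f(i\alpha-v)=f(v),\qquad f(v)+f(-v)=Dh(v)\quad(v\in\mathbb R).
\]
For the coefficients of $e^{2\pi ijv/\omega}$, these equations say that
$f_{-j}=A^jf_j$ and $(1+A^j)f_j=Dh_j$. Jacobi's expansion
\[
\varkappa^2\sn^2v=1-\frac EK-\frac{2\pi^2}{K^2}\sum_{j\ge1}\frac{jp^j}{1-p^{2j}}\cos\frac{j\pi v}K
\]
and \eqref{eqa} give $uDh_j=-(2\pi/\omega)^2jp^j/(1-p^{2j})$ for $j\ge1$.
Finally, $X'(0)=-it$, so that
\[
-iu\big(\mathcal Q(0,0)+b\big)=f'(0)=\frac{2\pi i}\omega\sum_{j\ge1}j(1-A^j)f_j .
\]
This is \eqref{eqexact}.
\end{proof}

\begin{ex}
At $x=1$ we have $A=u+8u^2+84u^3+\cdots$, $p=A^2$, and
$1/(a_1G)=1+4u+36u^2+\cdots$. Formula \eqref{eqexact} returns the loop counts
$1,2,10,\dots$.
\end{ex}

\section{Estimating Peak-Count at Complex Weights}\label{secest}

We now estimate $Q_n(y)$. From here on, $c$ and $C$ denote positive constants
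that may change from line to line, and $f\asymp g$ means $c\le f/g\le C$. Let
$w=\sqrt{2y}$ with $\re w\ge0$, and put
\[
\mu_1(y)=(2+w)^2,\qquad \mu_2(y)=8+\frac{2y^2}{1-y},\qquad
\mu(y)=\begin{cases}\mu_1(y)&|y|\ge1/2,\\ \mu_2(y)&|y|<1/2.\end{cases}
\]
With a real number $y_0\ge0$ we associate
\[
w_0=\sqrt{2y_0},\qquad \eta=\min(1,|y_0-\tfrac12|),\qquad \tau=\eta^2/\sqrt{1+y_0}.
\]

For $y\ne0$, the function
\begin{equation}\label{eqlambda}
\lambda(z)=4+2y+4z+\frac{2y}z=\mu_1(y)+\frac{4(z-w/2)^2}z
\end{equation}
maps $|z|>|w|/2$ conformally onto the complement of the segment joining the
points $(2\pm w)^2$. Note that $\mu_2(y)=\lambda(1-y)$. When $u=1/\lambda(z)$, we
have
\begin{equation}\label{eqz}
a_1=\frac z{1+z},\quad a_2=\frac y{2z+y},\quad
m=\frac{y(1+z)}{z(2z+y)},\quad r=\frac{2-y}{2z+y}.
\end{equation}

\begin{defn}
The point $u=1/\lambda(z)$, where $|z|\ge|w|/2$, is \emph{exceptional} if one of
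the following holds for some $q\in[-1,1]$:
\[
\text{(A) }|z|=|w|/2,\quad \text{(B) }z(2z+y)=qy(1+z),\quad \text{(C) }2z+y=q(2-y).
\]
\end{defn}

Away from the exceptional points, $m$ and $r$ lie in $\Omega$. There
\eqref{eqexact} defines $F$ as a holomorphic function of $(u,y)$.

\begin{lem}\label{lemexc}
Let $y=y_0e^{i\theta}\ne0$ with $|\theta|\le\pi$. Let $1/\lambda$ be exceptional,
and put $d=\mu(y_0)-|\lambda|$.
\begin{enumerate}
\item[(i)] We have $d\ge0$. For each $y_*>0$ there is a $c$ such that
$d\ge cw_0\theta^2$ whenever $y_0\ge y_*$.
\item[(ii)] If $|y-y_0|<c|y_0-\frac12|$ and $d\le c\tau\mu(y_0)$, then
$|\lambda-\mu(y)|\le Cd$.
\item[(iii)] If $|y-\frac12|\le\epsilon\le c$ and $d\le\epsilon^2$, then
$|\lambda-\mu_1(y)|\le C\epsilon^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d_1=\mu_1(y_0)-|\lambda|$. By \eqref{eqlambda}, $d-d_1\asymp\eta^2$ if
$y_0<1/2$, and otherwise $d=d_1$. Write $\sigma=w/(2z)$, so that $|\sigma|\le1$
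and $\lambda=4+w^2+2w(\sigma+1/\sigma)$.

\smallskip\noindent\textbf{Case 1: Type (A), type (B), or type (C) with $q\le0$.}
We claim that
\begin{equation}\label{eqclaim}
d_1\ge2w_0,\quad\text{or}\quad|\lambda-(2\pm w)^2|\le3d_1\text{ for some sign.}
\end{equation}
In type (A), $\lambda=4+w^2+4w\re\sigma$, and the second alternative follows from
the triangle inequality. In type (C), $\lambda=4(1+q)-qw^2+2w\sigma$, which gives
the first. In type (B), we have
\[
\lambda=4+qw^2+2(1+q)w\sigma,\qquad 1-\sigma^2=-(1-q)\sigma(\sigma+w/2).
\]
For $q<0$ this gives $d_1\ge2w_0$. For $q\ge0$ it gives
$d_1\ge(1-q)w_0(w_0+2)$, and also
$|\sigma\mp1|\le|1-\sigma^2|\le(1-q)(1+w_0/2)$ for some sign. Hence
$|\lambda-(2\pm w)^2|\le3(1-q)w_0(w_0+2)$, which proves \eqref{eqclaim}.

Since $\mu_1(y_0)-|2\pm w|^2=4(w_0\mp\re w)$, the second alternative implies
$d_1\ge w_0\mp\re w$. So either $d_1\ge w_0$, or both $d_1\ge cw_0\theta^2$ and
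$|\lambda-\mu_1(y)|\le3d_1$. All three assertions follow. (For $y_0<1/2$ the
hypothesis of (ii) cannot hold, because $d-d_1\asymp\eta^2$.)

\smallskip\noindent\textbf{Case 2: Type (C) with $q>0$.}
Here $1+z=(1+q)(2-y)/2$ and $\lambda=\frac{4q}{1+q}(1+z)^2/z$. Let
$\rho=|z|\in[w_0/2,1+y_0]$ and $\Delta=y_0-\re y\asymp y_0\theta^2$. The
inequality $1+\rho\ge\re(1+z)$ gives $\frac{2q}{1+q}(1+\rho)\le2\rho+\re y$.
Therefore
\begin{equation}\label{eqg}
|\lambda|\le\frac{2q}{1+q}\,g_1(\rho)\qquad\text{and}\qquad|\lambda|\le g_2(\rho)-2\Delta(1+1/\rho),
\end{equation}
where $g_1(\rho)=2(1+\rho)^2/\rho$ and $g_2(\rho)=4+2y_0+4\rho+2y_0/\rho$.

If $\rho\ge1$, then $g_1(\rho)\le8+2y_0^2/(1+y_0)<\mu(y_0)$, and $d\ge cw_0$ for
$y_0\ge y_*$. If $\rho<1$, put $\rho_0=\max(1-y_0,w_0/2)<1$. On $[w_0/2,1]$ the
function $g_1$ decreases, and $g_2$ increases with slope at most $4$. Moreover
\[
g_2(\rho_0)=\mu(y_0),\qquad g_1(\rho_0)=\mu(y_0)/\max(1,w_0).
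\]
For $\rho\le\rho_0+\Delta/2$, the second bound in \eqref{eqg} gives
$d\ge2\Delta$. For larger $\rho$, the first gives
$d\ge\mu(y_0)-g_1(\rho_0)+\Delta(1-\rho_0)$. This proves (i).

If $y_0>1/2$, then either $\rho\ge1$ or $|\lambda|\le\mu(y_0)/w_0$. So $d$ is at
least a constant times $\eta w_0$, and the hypothesis of (ii) cannot hold. Let
$y_0<1/2$. If $\rho<1-y_0$, then
$d\ge g_2(1-y_0)-g_2(\rho)\ge c\eta(1-y_0-\rho)$. Thus in every case
$g_1(\rho)\le\mu(y_0)+O(d/\eta)$, and \eqref{eqg} forces $1-q=O(d/\eta)$. Hence
$z=1-y+O(d/\eta)$. Between $z$ and $1-y$ we have $\lambda'=O(\eta)$, which proves
(ii).

In (iii), $g_1(\rho)\le9+O(\epsilon)$ forces $1-q=O(\epsilon)$. Hence
$z=w/2+O(\epsilon)$, and \eqref{eqlambda} applies.
\end{proof}

\begin{lem}\label{lemcrude}
Let $n\ge2$ and $|u|=O(1/(1+|y|))$. Suppose that for each $t\in[0,1]$ the point
$tu$ is at distance at least $c|u|(1-t+1/n)$ from every exceptional point. Then
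$|F(u,y)|\le n^C$. Consequently, for $y_0\ge y_*>0$ and $|\theta|\le\pi$,
\begin{equation}\label{eqcrude}
|Q_n(y_0e^{i\theta})|\le n^C\mu(y_0)^{n+2}\exp\big(-cn\theta^2/\sqrt{1+y_0}\big).
\end{equation}
\end{lem}

\begin{proof}
The function $A$ takes values in the unit disk and vanishes at $u=0$. By the
Schwarz--Pick lemma, the hyperbolic distance from $0$ to $A(u)$ is at most
$C\int_0^1dt/(1-t+1/n)=O(\log n)$. So $|p|\le|A|\le1-n^{-C}$. The $a_i$ are
bounded, hence so is $a_1G$, and \eqref{eqexact} gives the first claim. The
second follows from Cauchy's estimate and Lemma \ref{lemexc}(i).
\end{proof}

Next we study the dominant singularity. Fix $y_0\ge0$ with $y_0\ne1/2$ and a
small absolute constant $\delta$, and consider the region
\begin{equation}\label{eqregion}
u=e^{\tau s}/\mu(y),\qquad|s|<\delta,\qquad|y-y_0|<\delta|y_0-\tfrac12| .
\end{equation}
If $y_0<1/2$, we interchange $a_2$ and $a_3$ in the definitions
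\eqref{eqperiods}. We put $\nu=\beta/\alpha$ and
$\varepsilon=\nome(1-\varkappa^2)^{e_0}$, where $e_0=2$ if $y_0>1/2$ and $e_0=1$
if $y_0<1/2$.

\begin{lem}\label{lemlocal}
The following hold in \eqref{eqregion}, uniformly in $y_0$.
\begin{enumerate}
\item[(i)] The functions $\alpha$, $\beta$ and $-\varepsilon/s$ are holomorphic.
Each is within a factor $1+O(\sqrt\delta)$ of its value at $(s,y)=(0,y_0)$,
which is positive. At that point $-\varepsilon/s\asymp1$,
$c\le\beta\le C/\sqrt\tau$, and $1<\nu\asymp(1+y_0)^{1/4}$. At $s=0$, the
function $\nu$ equals
\[
\nu_0(y)=\begin{cases}\pi/\arccos(1-2/w)&y_0>1/2,\\
\pi/\arccos(-y/(1-y))&y_0<1/2.\end{cases}
\]
\item[(ii)] The values of $F$ at real $y>0$ and $s<0$ extend to a holomorphic
function of size $O(|\nu|)$ on the region slit along $s\ge0$. Its jump
$J(s)=\frac1{2\pi i}(F|_{s+i0}-F|_{s-i0})$ extends holomorphically to
$|\arg s|<\pi/8$, where
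\[
J(s)=e_0\pi^2\alpha^{-3}(-\varepsilon)^\nu\big(1+O(|s|^{1/5})\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use the identity $(a_1-a_2)^2=(1-(2+w)^2u)(1-(2-w)^2u)$. First let
$y_0>1/2$. At $s=0$ we have
\[
a_1=a_2=\frac w{2+w},\qquad a_1+a_3=\frac2{2+w},\qquad a_1-a_3=\frac{2(w-1)}{2+w}.
\]
These have sizes $1$, $(1+y_0)^{-1/2}$ and $\eta$. In \eqref{eqregion},
$(a_1-a_2)^2=-\tau s\,\frac{8w}{(2+w)^2}(1+O(\delta))$, which has size
$|s|\eta^2/(1+y_0)$. So each of $a_1+a_2$, $a_1\pm a_3$ and $a_2\pm a_3$ stays
within a factor $1+O(\sqrt\delta)$ of its central value, and
$|1-\varkappa^2|^2\asymp|s|$. The functions $\alpha$ and $\beta$ are symmetric in
$a_1,a_2$. So is $\varepsilon$, because $\nome(t/(t-1))=-\nome(t)$. Hence all
three are holomorphic in $s$.

Now let $y_0<1/2$. At $s=0$ we have $a_1=a_3=\frac{1-y}{2-y}$ and
$a_2=\frac y{2-y}$, so that $|a_1-a_2|\asymp\eta$. As $s$ varies, $(a_1-a_2)^2$
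and $a_3$ change by $O(\eta^2|s|)$. So $a_1+a_3$, $a_1\pm a_2$ and $a_3\pm a_2$
stay within a factor $1+O(\delta)$ of their central values. By \eqref{eqa},
$(a_1-a_3)(a_3-a_2)=4u(1-y)(1-e^{\tau s})$, which gives the claim about
$\varepsilon$.

In both cases, the remaining claims follow from the elementary evaluation
$I(1,1,\rho)=\arccos\rho/\sqrt{1-\rho^2}$.

(ii) Take $y>0$ and $s<0$ real. If $y_0>1/2$, then \eqref{eqAp} holds. If
$y_0<1/2$, the symmetries of $B$ show that it holds for $-A$ and $-p$. With the
upper sign in the first case, \eqref{eqexact} becomes
\[
F=\frac\pi{2\omega}\sum_{j\in\mathbb Z}
\frac{\xi_j^2\big((\pm1)^j\cosh\alpha\xi_j-1\big)}{\sinh\alpha\xi_j\,\sinh\beta\xi_j},
\qquad\xi_j=\frac{2\pi j}\omega ,
\]
where the term $j=0$ is zero. Apply Poisson summation and substitute
$\xi=i\pi\zeta/\beta$. Since $\varepsilon=e^{-e_0\pi\omega/(2\beta)}$, we obtain
\begin{equation}\label{eqMB}
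F=F_0+\frac1{2i}\Big(\frac\pi\beta\Big)^3\sum_{l\ge1}\int
\frac{\zeta^2\gamma_l(\zeta)\,\varepsilon^{l\zeta}}{\sin\pi\zeta\,\sin(\pi\zeta/\nu)}\,d\zeta .
\end{equation}
Here $\gamma_l=\cos(\pi\zeta/\nu)-1$ if $y_0>1/2$. If $y_0<1/2$, then
$\gamma_l=\cos(\pi\zeta/\nu)$ for odd $l$ and $\gamma_l=-1$ for even $l$. The
integrals run up the imaginary axis. The zero-frequency term $F_0$ is an integral
of the same shape without $\varepsilon$, so it is holomorphic and $O(|\nu|)$
throughout \eqref{eqregion}. In the other terms, bend the path to the two rays
$\frac12+e^{\pm i\pi/4}[0,\infty)$. On these rays
$|\varepsilon^{l\zeta}|\le e^{-cl|\zeta|}$ for all $s$ in the slit disk, since
$|\varepsilon|$ is small. This gives the extension and its bound.

On the upper and lower sides of the slit,
$\varepsilon=e^{\mp i\pi}(-\varepsilon)$. With $\Lambda=-\log(-\varepsilon)$, it
follows that
\[
J=-\frac1{2\pi i}\Big(\frac\pi\beta\Big)^3\sum_{l\ge1}\int
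\frac{\sin\pi l\zeta}{\sin\pi\zeta}\cdot
\frac{\zeta^2\gamma_l(\zeta)e^{-l\Lambda\zeta}}{\sin(\pi\zeta/\nu)}\,d\zeta .
\]
The first quotient is entire, with modulus at most $le^{\pi l|\zeta|}$. Move the
path to $\zeta=\nu(\frac32+e^{\pm i\pi/4}t)$, $t\ge0$, crossing only the pole
$\zeta=\nu$. As $\gamma_1(\nu)=-e_0$, the residue for $l=1$ gives the stated main
term. Now $|\Lambda|$ is large, and $\Lambda$ and $\nu$ have small arguments. So
on the new path
$\re(\Lambda\zeta)-\pi|\zeta|\ge(\frac54+\frac t2)\re(\Lambda\nu)$. The new
integrals and the residues with $l\ge2$ therefore have total relative size
$O(e^{-\re(\Lambda\nu)/4})=O(|s|^{1/5})$.
\end{proof}

We arrive at the estimate used for most of the coefficients.

\begin{prop}\label{propasym}
There is a constant $\delta_2>0$ with the following property. Let $n$ be large,
$0\le y_0\le n^{1.1}$, and $|y_0-\frac12|\ge n^{-0.48}$. On the disk
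$|y-y_0|<\delta_2|y_0-\frac12|$ we have
\[
Q_n(y)=\mu(y)^ne^{L_n(y)},\qquad|L_n(y)|\le C(1+y_0)^{1/4}\log n,
\]
where $L_n$ is holomorphic, and real for real $y$. If $y_0=0$, then
$L_n(y)=-(1+\nu_0(y))\log n+O(1)$.
\end{prop}

\begin{proof}
Put $T=(n+2)\tau$. The hypotheses give, uniformly,
\begin{equation}\label{eqT}
|\nu_0|^{3/2}\log n=o(T).
\end{equation}
Choose $\delta_1$ small in terms of $\delta$, and put $\delta_2=\delta_1$. By
continuity we may assume $y\ne0$. On the disk,
$\mu(|y|)-|\mu(y)|=O(\delta_2^2\tau\mu(y_0))$. Indeed, this difference is
$4(|w|-\re w)$ if $y_0>1/2$, and is at most $2\sum_{j\ge2}(|y|^j-\re y^j)$ if
$y_0<1/2$.

Use the coordinate $s$ of \eqref{eqregion} for all $u\ne0$, with
$|\im\tau s|\le\pi$. By Lemma \ref{lemexc}(ii), each exceptional point with
$\re s\le2\delta_1$ has $|s|=O(\delta_1)$, and hence $|s|<\delta/2$. By the
identity theorem in $(s,y)$, the function \eqref{eqexact} agrees with the
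extension in Lemma \ref{lemlocal} where $\delta/2<|s|<\delta$ and
$\re s<2\delta_1$. So $F$ continues to the disk $\re s\le\delta_1$ slit along
$[0,\delta_1]$. On the boundary circle it is at most $n^C$, by Lemmas
\ref{lemcrude} and \ref{lemlocal}. Cauchy's formula now gives
\[
\frac{Q_n(y)}{\mu(y)^{n+2}}=\tau\int_0^{\delta_1}J(s)e^{-Ts}ds+O(n^Ce^{-cT}).
\]
Within the same error, we may rotate the segment of integration to the direction
of $\nu_0$.

Write $J=s^{\nu_0}e^{R(s)}(1+O(|s|^{1/5}))$, where
\[
R(s)=(\nu-\nu_0)\log s+\nu\log(-\varepsilon/s)+\log(e_0\pi^2\alpha^{-3}).
\]
Cauchy's estimates give $R'(s)=O(|\nu_0|\log(1/|s|))$. Substitute $s=\nu_0v/T$.
By \eqref{eqT},
\[
R(\nu_0v/T)-R(\nu_0/T)=o\big(|\nu_0|^{1/2}|v-1|\big)
\]
uniformly in $v$. We also have $ve^{1-v}\le\exp(-c\min(|v-1|,|v-1|^2))$, while by
Stirling's formula
\[
\int_0^\infty(ve^{1-v})^{\nu_0}dv=e^{\nu_0}\nu_0^{-\nu_0-1}\Gamma(\nu_0+1)
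\]
has modulus $\asymp|\nu_0|^{-1/2}$. Replacing $R(s)$ by $R(\nu_0/T)$ and
extending the integral to infinity thus causes a relative error $o(1)$. The term
$O(n^Ce^{-cT})$ is negligible by \eqref{eqT}, so
\[
Q_n(y)=\mu(y)^{n+2}\,\tau\,\Gamma(\nu_0+1)\,T^{-\nu_0-1}e^{R(\nu_0/T)}(1+o(1)).
\]
Both assertions follow by taking logarithms.
\end{proof}

\section{(x+1)-Positivity of Peak-Count of Loops}\label{secpos}

We prove Theorem \ref{thmmain} by covering the values of $k$ with four ranges.
The highest coefficients yield to a counting argument, valid for every $n$.

\begin{prop}\label{proptop}
If $1\le n-k\le\sqrt n/4$, then $Q_{n,k}>0$.
\end{prop}

\begin{proof}
Since $x=1+b$, we have $Q_n=\sum_jc_jb^{n-j}$, where $c_j$ counts loops with
$n-j$ marked corners. Regard each marked corner as a single diagonal step
$\nwarrow$ or $\searrow$. Then $c_j$ counts quarter-planar loops with $n-j$
diagonal steps, $j$ outward steps ($\rightarrow,\uparrow$) and $j$ inward steps
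($\leftarrow,\downarrow$). It is positive for $1\le j\le n$.

Take a loop counted by $c_{j-1}$, and choose three of its diagonal steps in
order, allowing repetition. Split the second into its outward and inward halves.
Move the outward half to just before the first chosen step, and the inward half
to just after the third. This only shifts pieces of the walk up or to the right,
so the result is counted by $c_j$. We can undo the operation if we know the two
halves and the former position of the split step. Hence
\[
\binom{n-j+3}3c_{j-1}\le j^2(n+j)c_j .
\]
With $i=n-k$, we have $Q_{n,k}=\sum_{l=0}^{i}(-2)^l\binom{k+l}lc_{i-l}$. In
absolute value, each term is at most $12ni^2(n+i)/(n-i)^3$ times the preceding
one. As $i\le i^2\le n/16$, this factor is less than $1$. The alternating sum is
therefore positive.
\end{proof}

For the lowest coefficients there are two competing saddle points, whose
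contributions can nearly cancel when $k$ is odd. The sign is decided by the way
$\nu_0$ varies with $y$.

\begin{prop}\label{propbottom}
There is an $\epsilon_0>0$ such that $Q_{n,k}>0$ for $n$ large and
$0\le k\le\epsilon_0n$.
\end{prop}

\begin{proof}
The series $\xi=y/\sqrt{1-y}=y+\cdots$ has non-negative coefficients. So it is
enough to prove that $[\xi^k]Q_n>0$ for all $k\le\epsilon_0n$. We have
$\nu_0(y)=2-4y/\pi+O(y^2)$. Thus Proposition \ref{propasym} gives, on a fixed
disk about $\xi=0$,
\[
Q_n=(8+2\xi^2)^ng(\xi),\qquad(\log g)'=\Big(\frac4\pi+O(|\xi|)\Big)\log n+O(1).
\]
After shrinking the disk, $(\log g)'$ and $(\log g)''$ are $O(\log n)$, and
$(\log g)'\ge c\log n$ for real $\xi$. This settles $k=0$ and $k=1$.

Let $k=2j+\iota$ with $j\ge1$ and $\iota\in\{0,1\}$. We integrate over
$\xi=\xi_0e^{i\theta}$, where $\xi_0^2=4j/(n-j)$. This circle lies in the disk if
$\epsilon_0$ is small. The coefficient $[\xi^k]Q_n$ is a positive multiple of
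$\int_{-\pi/2}^{\pi/2}\chi(\theta)W(\theta)\,d\theta$, where
\[
\chi(\theta)=\Big(1-\frac jn+\frac jne^{2i\theta}\Big)^ne^{-2ij\theta},\qquad
W(\theta)=e^{-i\iota\theta}\big(g(\xi)+(-1)^\iota g(-\xi)\big).
\]
Here $|\chi|\le e^{-cj\theta^2}$. Also, $\frac1\pi\int\chi$ is the probability
that a binomial variable equals its mean $j$, so it is at least $c/\sqrt j$.

Put $h=\xi_0\log n$. For $h\le1$ we have
$W(\theta)=2\xi_0^\iota g^{(\iota)}(0)(1+O(h))$. So the integral is positive when
$h$ is below a small constant $h_0$. If $h\ge h_0$, then
\[
W(0)\ge g(\xi_0)(1-e^{-ch_0}),\qquad
|W(\theta)-W(0)|\le Cg(\xi_0)\,h|\theta|e^{Ch|\theta|}.
\]
Since $h/\sqrt j=O(\log n/\sqrt n)$, the integral equals
$W(0)(1+o(1))\int\chi$, which is again positive.
\end{proof}

\begin{prop}\label{propbulk}
There is a constant $C_0$ such that $Q_{n,k}>0$ for $n$ large,
$\epsilon_0n\le k\le n-C_0n^{0.45}$ and $|k-n/3|\ge C_0n^{0.52}$.
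\end{prop}

\begin{proof}
The function $M(y)=y\mu'(y)/\mu(y)$ equals $y^2/((1-y)(2-y))$ below $1/2$ and
$w/(2+w)$ above it. Fix $y_*\in(0,1/4)$ with $M(y_*)<\epsilon_0$. Let $y_0$ lie
in one of the intervals
\[
[y_*,\ \tfrac12-n^{-0.48}],\qquad[\tfrac12+n^{-0.48},\ n^{1.1}],
\]
and put $H(\vartheta)=\log Q_n(y_0e^\vartheta)$ for $|\vartheta|\le c\eta$.
Proposition \ref{propasym}, Cauchy's estimates and \eqref{eqT} give
\begin{gather*}
H'(0)=nM(y_0)+O\big((1+y_0)^{1/4}\eta^{-1}\log n\big),\\
H''(\vartheta)=V\big(1+O(|\vartheta|)+o(1)\big),\qquad
V=ny_0M'(y_0)\asymp n/\sqrt{1+y_0}.
\end{gather*}
On each interval, $H'(0)=y_0Q_n'(y_0)/Q_n(y_0)$ is continuous in $y_0$. It is
below $\epsilon_0n$ at $y_*$, equals $n/3+O(n^{0.52})$ at the two inner
endpoints, and equals $n-O(n^{0.45})$ at $n^{1.1}$. So for each $k$ in the
statement we can choose $y_0$ with $H'(0)=k$. Then
\[
\frac{y_0^kQ_{n,k}}{Q_n(y_0)}=\frac1{2\pi}\int_{-\pi}^\pi
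\frac{Q_n(y_0e^{i\theta})}{Q_n(y_0)}e^{-ik\theta}d\theta .
\]
Since $V\eta^2\asymp T\to\infty$, the arc $|\theta|\le c\eta$ contributes
$(1+o(1))/\sqrt{2\pi V}$. On the rest of the circle the integrand is
$O(e^{-cT})$, by \eqref{eqcrude} and \eqref{eqT}. This is smaller than every
power of $1/n$.
\end{proof}

The remaining range corresponds to $y=1/2$, where the singularities $1/\mu_1$
and $1/\mu_2$ meet.

\begin{prop}\label{propcusp}
We have $Q_{n,k}>0$ for $n$ large and $|k-n/3|\le C_0n^{0.52}$.
\end{prop}

\begin{proof}
Put $\epsilon=n^{-0.48}$, so that $n\epsilon^2=n^{0.04}$ and $n\epsilon^3\to0$.
Let $\kappa=k/n-1/3=O(\epsilon)$. Define $\vartheta_0=9\kappa$ if $\kappa\ge0$ and
$\vartheta_0=9\kappa/10$ otherwise, and let $v_0=\max(0,-\vartheta_0)$. Thus
$\vartheta_0=9(\kappa+v_0)$. We integrate over the circle $y=\frac12e^\vartheta$,
$\vartheta=\vartheta_0+i\theta$, whose radius we call $y_0$. For
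$|\theta|\le\epsilon$,
\begin{equation}\label{eqmu}
\begin{gathered}
\log\mu_1(y)=\log9+\vartheta/3+\vartheta^2/18+O(\epsilon^3),\\
\log\mu(y_0)=\log\mu_1(y_0)+v_0^2/2+O(\epsilon^3).
\end{gathered}
\end{equation}
Call a contribution to $Q_n(y)$ \emph{negligible} if it is
$O(\mu(y_0)^ne^{-cn\epsilon^2})$. By \eqref{eqcrude}, $Q_n(y)$ itself is
negligible for $|\theta|\ge\epsilon$. We therefore assume $|\theta|\le\epsilon$.

\smallskip\noindent\textbf{Step 1: The contour.}
Write $u=e^s/\mu_1(y)$ and $s_0=\log(|\mu_1(y)|/\mu(y_0))\le0$. By \eqref{eqmu},
$-C\epsilon^2\le s_0\le-v_0^2/2+O(\epsilon^3)$. By Lemma \ref{lemexc}, all
exceptional points have $\re s\ge s_0$, and those with
$\re s\le s_0+2\epsilon^2$ have $|s|\le C_1\epsilon^2/2$ for a large constant
$C_1$. We compute $Q_n(y)$ on the circle $\re s=s_0+\epsilon^2$, indented by a
rectangular notch with sides on $\im s=\pm C_1\epsilon^2$ and $\re s=s_0-1/n$. By
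Lemma \ref{lemcrude}, the part outside the notch is negligible. The notch has
length $O(\epsilon^2)$ and stays at distance at least $c/n$ from the exceptional
points. On it, $|u|^{-n}=O(\mu(y_0)^n)$.

\smallskip\noindent\textbf{Step 2: Replacing $A$ by $p$.}
On the notch, \eqref{eqlambda} gives $z=w/2+O(\epsilon)$. The segment from $z$ to
either $w/2$ or $1-y$ contains the parameter of an exceptional point. So $z$ is
at distance at least $c/n$ from both. With $\sigma=w/(2z)$, we have
\[
1-m=\frac{2z(1-\sigma^2)}{2z+y},\qquad1-r=\frac{2(z-1+y)}{2z+y}.
\]
Both therefore have modulus between $c/n$ and $C\epsilon$. Since $|\sigma|<1$, we
also have $|\arg(1-m^2)|\le\pi/2+O(\epsilon)$. Hence
$\varkappa'=\sqrt{1-m^2}/\sqrt{1-r^2}$ satisfies $|\arg\varkappa'|\le4\pi/5$ and
$1/n\le|\varkappa'|\le n$.

By \eqref{eqAp}, Landen's transformation and analytic continuation,
$p^2=\nome(t)$ on $\Omega^2$, where $t=(1-\varkappa')^2/(1+\varkappa')^2$. On the
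notch, $t$ is bounded and $|1-t|\ge c/n$. For bounded $t$ away from $1$, the
number $|\nome(t)|$ is bounded away from $1$. Near $t=1$ we use
$\log\nome(t)\log\nome(1-t)=\pi^2$. In either case, $1-|p|\ge c/\log n$.

Next, $G=O(\sqrt\epsilon)$, and $I(1,m,r)$ is holomorphic near $m=r=1$. The
formula $B=e^{-GI}$ persists there by analytic continuation, so
$A=p(1+O(\sqrt\epsilon))$. Replacing $A$ by $p$ changes the $j$-th term of the sum
in \eqref{eqexact} by $O(j^3|p|^j\sqrt\epsilon\log^3n)$. Thus, on the notch,
\begin{equation}\label{eqF1}
F=F_1+O(\epsilon^2\log^7n),\qquad F_1=(a_1G)^3\sum_{j\ge1}\frac{j^2p^j}{(1+p^j)^2}.
\end{equation}

\smallskip\noindent\textbf{Step 3: An integral for $F_1$.}
We claim that for $a_1>0$ and real $m,r\in(-1,1)$,
\begin{equation}\label{eqF1int}
F_1=\frac1{16\pi}\int_0^\infty\Big(\xi^2+\Sigma-\sqrt{\xi^4+2\Sigma\xi^2+(a_1^2-a_2^2)^2}\Big)d\xi ,
\end{equation}
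where $\Sigma=a_1^2+a_2^2-2a_3^2$. By homogeneity and analyticity, we may assume
$a_1^2-a_3^2=1$ and $m>|r|$. Differentiate the classical identity
\cite[Chapter 17]{Ber}
\[
1+24\sum_{j\ge1}\frac{jp^j}{1+p^j}=(1+\varkappa^2)(2K/\pi)^2,
\]
using $p\,d\varkappa^2/dp=\varkappa^2(1-\varkappa^2)(2K/\pi)^2$. This gives
$12\pi F_1=(1+\varkappa^2)E-(1-\varkappa^2)K$. On the other hand, the integrand in
\eqref{eqF1int} equals $2\varkappa^2t$ when $\xi^2=(1-t)(1-\varkappa^2t)/t$. So the
integral is
$2\varkappa^2\int_0^1\xi\,dt=\frac43\big((1+\varkappa^2)E-(1-\varkappa^2)K\big)$,
as claimed.

Substitute $\xi^2=4v/9$. For small $s$ and $\vartheta$, the radicand becomes
\[
\tfrac{32}{81}\Big(\tfrac12v^2+v\big(\vartheta+O(|s|+|\vartheta|^2)\big)
-s\big(1+O(|s|+|\vartheta|)\big)\Big).
\]
If $v$ exceeds a small constant $v_1$, this has no zero in a fixed neighborhood
of $s=\vartheta=0$. If $v\le v_1$, it is $\frac{32}{81}(s_v-s)$ times a
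holomorphic function close to $1$, where
\[
s_v=\tfrac12v^2+\vartheta v+O\big(v(v+|\vartheta|)^2\big).
\]
Choose a constant $C_2$ so that $C_2\epsilon\ge v_0+\epsilon$, and so that
$\re s_v\ge2\epsilon^2$ for $C_2\epsilon\le v\le v_1$. For $v\le C_2\epsilon$ we
have $\re s_v\ge-v_0^2/2-O(\epsilon^3)\ge s_0-o(1/n)$, and
$|s_v|\le C_1\epsilon^2/2$ if $C_1$ was taken large enough. So no $s_v$ lies on or
inside our contour, and \eqref{eqF1int} holds on the notch by analytic
continuation.

Apart from the integral of the square root over $v\le C_2\epsilon$, the right side
of \eqref{eqF1int} is holomorphic and bounded on the rectangle cut out by the
notch. Straightening the notch shows that this part contributes negligibly. For
each remaining $v$, extend the horizontal sides of the notch to a small constant
length, at negligible cost. By Hankel's formula, $-\sqrt{s_v-s}$ then contributes
$(1+o(1))e^{-ns_v}/(2\sqrt\pi n^{3/2})$. Together with \eqref{eqF1}, this gives
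\begin{multline}\label{eqcusp}
Q_n(y)=c_*n^{-3/2}\mu_1(y)^n\int_0^{C_2\epsilon}(1+o(1))\,e^{-n(v^2/2+\vartheta v)}\frac{dv}{\sqrt v}\\
+O\big(\mu(y_0)^n\epsilon^4\log^7n\big),
\end{multline}
where $c_*>0$ is absolute and the $o(1)$ is uniform.

\smallskip\noindent\textbf{Step 4: Extracting $y^k$.}
Put $v'=v-v_0$ and $\vartheta_0^+=\max(0,\vartheta_0)$. By \eqref{eqmu},
\eqref{eqcusp} and the choice of $\vartheta_0$, the ratio
$y_0^kQ_{n,k}/\mu(y_0)^n$ equals
\[
\frac{c_*n^{-3/2}}{2\pi}\int_0^{C_2\epsilon}\!\!\int_{-\epsilon}^\epsilon(1+o(1))\,
e^{-n(\vartheta_0^+v'+v'^2/2+iv'\theta+\theta^2/18)}\,d\theta\,\frac{dv}{\sqrt v}
+O(\epsilon^5\log^7n).
\]
For a fixed $\gamma>0$, let
\[
Z_\gamma=\int_0^{C_2\epsilon}e^{-n(\vartheta_0^+v'+\gamma v'^2)}\frac{dv}{\sqrt v}.
\]
Considering separately the cases $\vartheta_0>n^{-1/2}$,
$|\vartheta_0|\le n^{-1/2}$ and $\vartheta_0<-n^{-1/2}$, we find
\[
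Z_\gamma\asymp\big(n\max(|\vartheta_0|,n^{-1/2})\big)^{-1/2}\ge cn^{-0.26}.
\]
The double integral of the absolute value is $O(n^{-1/2}Z_{1/2})$. Carrying out
the Gaussian integration in $\theta$, we therefore see that the double integral
itself is $\sqrt{18\pi/n}\,(Z_5+o(Z_{1/2}))$. So the main term is asymptotic to a
positive quantity of size at least $cn^{-2.26}$, whereas the error is
$O(n^{-2.4}\log^7n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
For large $n$ we have $C_0n^{0.45}\le\sqrt n/4$. Propositions
\ref{proptop}--\ref{propcusp} then cover every $k$ with $0\le k\le n-1$.
\end{proof}

\section{Conjectures and Open Questions}\label{secconj}

We finish by returning to loops with a fixed vertical projection, and then list
what remains to be done.

\begin{proof}[Proof of Theorem \ref{thmcounter}]
The horizontal projection is $\rightarrow\rightarrow\leftarrow\leftarrow$ or
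$\rightarrow\leftarrow\rightarrow\leftarrow$. By \eqref{eqK} with $i=2$ and
$j=13$, our loops are counted according to the absolute value of their signed
peak-count by
\begin{equation}\label{eqsigned}
2(11025+13650x+2730x^2)=210+16380y+5460y^2 .
\end{equation}
This statistic equals the peak-count unless both kinds of corner occur. If both
do, the loop has the form
\[
\pi_1\;(\uparrow\leftarrow)\;\pi_2\;(\rightarrow\downarrow)\;\pi_3 .
\]
Here $\pi_1$ consists of one $\rightarrow$ and at most twelve $\uparrow$'s, $\pi_3$
consists of one $\leftarrow$ and at most twelve $\downarrow$'s, and $\pi_2$
consists of the remaining vertical steps. There are $1+2+\cdots+13=91$ choices for
each of $\pi_1$ and $\pi_3$. Every such loop has peak-count $2$ and signed
peak-count $0$. So we must add $91^2(x^2-1)=8281(y^2-2y)$ to \eqref{eqsigned},
which gives $210-182y+13741y^2$.
\end{proof}

Fix the vertical projection and the numbers of horizontal steps. Conjecture 4.2
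of \cite{K} asserts that peak-count is then $(x+1)$-positive exactly when the
absolute value of signed peak-count is. Since \eqref{eqsigned} is
$(x+1)$-positive, this is false. Conjecture 4.3 of \cite{K} asserts that
$(x+1)$-positivity for peak-count depends only on the number of steps of each
type. Together with Theorem \ref{thmcounter}, the next proposition disproves this
as well.

\begin{prop}
The quarter-planar loops of length $30$ with vertical projection
$\vpath=(\uparrow\downarrow)^{13}$ are counted according to peak-count by
\[
210+286y+1755y^2+2444y^3+1716y^4 .
\]
\end{prop}

\begin{proof}
A loop is obtained by cutting its horizontal projection into $l$ non-empty blocks
and placing them, in order, in distinct gaps $0,\dots,26$ of $\vpath$. A block in
an even gap creates no corner. A block in an odd gap creates one if it begins with
$\leftarrow$, and one if it ends with $\rightarrow$. If the parities of the gaps
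are prescribed and contain $j$ maximal runs of even gaps, then there are
$\binom{13+j}l$ placements. Summing over the two horizontal projections, the
contributions of $l=1,2,3,4$ are
\begin{gather*}
54,\qquad 988+884x+234x^2,\\
3367+7644x+4953x^2+1300x^3+286x^4,\\
2002+9464x+14196x^2+8008x^3+1430x^4 .
\end{gather*}
Add these and put $x=y-1$.
\end{proof}

Several questions remain.
\begin{enumerate}
\item Can one take $n_0=1$ in Theorem \ref{thmmain}? By Theorem
\ref{thmcounter}, a proof must combine loops with different vertical projections.
\item Is there a statistic on loops of peak-count zero with generating function
$Q_n(y)$? There are $Q_n(1)$ such loops, so this would explain positivity
combinatorially.
\item Does $(x+1)$-positivity hold when only the number of vertical steps is
fixed, in addition to the length?
\end{enumerate}

\end{document}
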